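\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}\newcommand{\lra}{\longrightarrow}

\title{\bf Generalized complex manifolds\\ in every complex bordism class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
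A generalized complex manifold must be almost complex. We show that in
dimension six and above, no further obstruction can come from the
fundamental group, the fundamental class and the characteristic
numbers, even taken together. For $n\geq 3$, every complex bordism
class of dimension $2n$ in a finite connected complex is represented by
a connected symplectic manifold with the same fundamental group. In
particular, every closed almost complex manifold of dimension at least
six receives a map of degree one from such a manifold.
\end{abstract}

\tableofcontents

\section*{Introduction}

Generalized complex structures were introduced by
Hitchin~\cite{Hitchin} and Gualtieri~\cite{Gu} as a common extension of
complex and symplectic structures. Gualtieri showed that a manifold
carrying one is almost complex, and the basic existence question of the
subject is whether anything more is required. Surgery has produced many
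examples in dimension four~\cite{CG,CKW}. In that dimension Cavalcanti
and Wensink~\cite{CW} have recently found almost complex manifolds with
no stable structure and no structure of constant type. In higher
dimensions no further obstruction is known, but the known constructions
reach rather special manifolds. They do not allow one to prescribe at
once a fundamental group, the image of the fundamental class in the
homology of that group, and the Chern numbers. Data of this kind
obstruct K\"ahler structures very strongly~\cite{CT}, so they are the
natural place to look for an obstruction. We prove that there is none
to be found there, and that symplectic structures already suffice to
show it. Write $\Omega_*(K)$ for the complex bordism of a space $K$.

\begin{main}
Let $K$ be a finite connected CW complex and let $n\geq 3$. Every class
in $\Omega_{2n}(K)$ is represented by a map $f:X\lra K$, where $X$ is a
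closed connected symplectic manifold and $f$ induces an isomorphism of
fundamental groups.
\end{main}

Take $K$ to be a closed almost complex manifold $M$. We obtain a
symplectic manifold $X$ and a map $X\lra M$ of degree one, inducing an
isomorphism on $\pi_1$, such that $X$ and $M$ have the same Chern
numbers, including those twisted by cohomology classes of $M$.

Several earlier theorems each control one part of this data. Milnor
represented every class in $\Omega_{2n}(\mathrm{pt})$ by a disconnected
projective manifold (see~\cite{Stong}). Connected symplectic
representatives were found for $n=3$ by Halic~\cite{Halic} and for
$n=4$ by Pasquotto~\cite{Pasq}. Gompf~\cite{Gompf} realized every
finitely presented group. Fine and Panov~\cite{FP} proved that every
closed oriented manifold of even dimension receives a map of some
positive degree from a symplectic manifold, and that in dimension four
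the degree may be taken to be one, a result found independently by
Gompf. To our knowledge, both the degree one statement for $n\geq 3$
and the case of a point for $n\geq 5$ are new. The theorem does not
settle whether $M$ itself is generalized complex, since we have no
control over the higher homotopy groups of $X$.

Part~\ref{sums} collects the surgery operations we need, which are due
to Gompf. In part~\ref{bundles} we use the Madsen--Weiss theorem, in
the form given to it by Galatius and Randal-Williams, to represent
every \emph{framed} bordism class by iterated surface bundles. These
are symplectic. A stable splitting of Snaith then shows that every
complex bordism class is the Euler class of a vector bundle over a
symplectic manifold.

In part~\ref{flags} we represent Euler classes by the submanifolds of
Donaldson and Auroux, a tool which also appears in~\cite{FP}. We
arrange that these submanifolds contain a nested system of product
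regions, which we call a \emph{flag}, and conclude that flagged
manifolds generate $\Omega_{2n}(K)$ as a group. Since the negative of a
symplectic manifold need not be symplectic, inverses require a separate
argument, given in part~\ref{inverses}.

In part~\ref{connect} we use the flags to join the components of a
representative and correct its fundamental group. All the surgeries
take place along submanifolds with a torus factor, so they do not
change the bordism class. Finally, part~\ref{gc} gives the consequences
for generalized complex geometry.

\section{Symplectic sums and complex bordism}\label{sums}

Unless stated otherwise, $K$ is a finite connected CW complex and $\pi$
is its fundamental group. A manifold \emph{over $K$} is one equipped
with a map to $K$. Closed manifolds need not be connected. A closed
symplectic manifold $X$ over $K$ has a class $[X]\in\Omega_*(K)$,
defined using any compatible almost complex structure.

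Let $\Omega_*=\Omega_*(\mathrm{pt})$ and $x=[\CP^1]$. A closed surface
of genus $h$ has class $(1-h)x$, so every symplectic product of
$2$-tori has class zero. We write $T^{2j}_\eps$ for the product of $j$
two-tori of area $\eps$. We write $\Sigma$ for a closed surface of
genus two and $N\subset\Sigma$ for the complement of an open disc, with
any area form.

Recall~\cite{Stong} that the Chern number $s_k$, given by the sum of
the $k$-th powers of the Chern roots, vanishes on products of manifolds
of positive dimension. The ring $\Omega_*\otimes\QQ$ is polynomial on
any sequence of classes of dimension $2k$, $k\geq1$, with $s_k\neq0$.
The group $\Omega_m(K)$ is finitely generated, and
$\Omega_*(K)\otimes\QQ$ is a free $\Omega_*\otimes\QQ$-module on any
set of classes lifting a basis of $H_*(K;\QQ)$.

\subsection{Sums along flat hypersurfaces}

By a \emph{flat hypersurface} we mean a closed connected symplectic
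submanifold of real codimension two with trivial normal bundle. Suppose
that $F$ is a flat hypersurface in both $X_1$ and $X_2$, and that the
two maps $F\lra K$ are homotopic. Then the symplectic sum
$X_1\#_FX_2$ of~\cite{Gompf} is a manifold over $K$, and
\begin{equation}\label{sumclass}
[X_1\#_FX_2]=[X_1]+[X_2]-x[F].
\end{equation}
Indeed, cutting $X_1$ and $X_2$ along $S^1\times F$ and exchanging the
pieces produces the sum together with $\CP^1\times F$, and such an
exchange preserves bordism classes. The symplectic forms are unchanged
outside small neighbourhoods of $F$.

Let $E(1)$ be the rational elliptic surface. Its fibres are flat
hypersurfaces with simply connected complement. The next lemma follows
from~\eqref{sumclass} and van Kampen's theorem.

\begin{lemma}\label{twosums}
Let $F$ be a flat hypersurface in a closed connected symplectic
manifold $X$ over $K$.
\begin{enumerate}
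\item The sum $X'=X\#_F(\Sigma\times F)$ has class $[X]-2x[F]$. It
contains a symplectic product $N\times F$ on which the map to $K$
factors through $F$. The quotient of $\pi_1X'$ by the normal closure of
$\pi_1N$ is $\pi_1X$.
\item Suppose $F=T^2\times T^{2j}$, with $j\geq1$, and $F\lra K$ is
null-homotopic. Then $X'=X\#_F(E(1)\times T^{2j})$ has class $[X]$, and
$\pi_1X'$ is the quotient of $\pi_1X$ by the normal closure of
$\pi_1T^2$. Each parallel copy of $F$ in $X'$ has a meridian which is
null-homotopic in its complement.
\end{enumerate}
\end{lemma}

\subsection{Lagrangian surfaces in a product}

Let $\alpha_1,\beta_1,\alpha_2,\beta_2$ be standard curves on the two
handles of $N$. Let $\Lambda$ be a compact connected surface of genus
$g\geq1$ with at most one boundary circle, with standard curves
$a_j,b_j$ and parallel copies $a_j',b_j'$. Give $N\times\Lambda$ a
product symplectic form. The $4g$ Lagrangian tori
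\begin{equation}\label{tori}
\alpha_1\times a_j,\qquad \beta_1\times a_j',\qquad
\alpha_2\times b_j,\qquad \beta_2\times b_j'
\end{equation}
are disjoint, and their classes are linearly independent. Their loops
normally generate $\pi_1(N\times\Lambda)$.

\begin{lemma}[compare~\cite{Gompf}, Lemma 1.6]\label{perturb}
Let $S_1,\dots,S_m$ be disjoint closed connected oriented Lagrangian
surfaces in the interior of $N\times\Lambda$, with classes in
$H_1(N)\otimes H_1(\Lambda)$. Let $\mu$ be a real linear function on
this group which is nonzero on each class. For all small $\eps>0$ the
symplectic form may be deformed, relative to the boundary, so that each
$S_j$ becomes symplectic with area $\eps|\mu(S_j)|$.
\end{lemma}
\begin{proof}
Every class in $H^1(N)$ or $H^1(\Lambda)$ has a representative with
compact support in the interior. Hence $\mu$ is represented by a closed
$2$-form $\eta$ with compact support in the interior. Adding exact
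forms supported near the $S_j$, we make $\eta$ an area form on each of
them. Then $\omega+\eps\eta$ is the required form.
\end{proof}

\section{Iterated surface bundles}\label{bundles}

An oriented bundle of closed surfaces of genus at least two, over a
closed symplectic base $B$, is symplectic by Thurston's
construction~\cite{Th}. Its compatible almost complex structure is
homotopic to the sum of that of $B$ and that of the vertical tangent
bundle. We now show that this simple construction reaches every framed
bordism class.

\subsection{Framed classes}

Choose a base point in $K$. Let $\MM$ be the moduli space of connected
oriented surfaces with one boundary circle, equipped with a map to $K$
which is constant at the base point near the boundary. It is a monoid
under the pair of pants product. Let $MTSO(2)$ be the Thom spectrum of
the negative of the tautological bundle over $BSO(2)=\CP^\infty$.
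Closing each surface with a disc and applying the Pontryagin--Thom
construction gives a map
\[
\alpha:\MM\lra Y=\Omega^\infty\big(MTSO(2)\wedge K_+\big).
\]
We use the following extension of the theorems of~\cite{MW,GMTW}. It is
the case of~\cite{GRW} in which the tangential structure is
$BSO(2)\times K\lra BO(2)$. It is essential for us that $K$ need not be
simply connected.

\begin{theorem}[Galatius--Randal-Williams~\cite{GRW}]\label{grw}
The monoid $\MM$ is homotopy commutative, and $\alpha$ is, up to a
translation of $Y$, a group completion. In particular it induces an
isomorphism $H_*(\MM)[(\pi_0\MM)^{-1}]\cong H_*(Y)$.
\end{theorem}

Thus a telescope of copies of $\MM$ maps to $Y$ by a homology
equivalence, and hence by an isomorphism on stable homotopy groups. So
every element of $\pi^s_*(Y_+)$ has a translate which comes from
$\pi^s_*(\MM_+)$.

\begin{prop}\label{framed}
Let $m\geq1$ and let $K$ be any CW complex. Every class in the image of
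$\pi^s_{2m}(K_+)\lra\Omega_{2m}(K)$ is represented by a closed
symplectic manifold $Z$. If $K$ is finite and connected and $m\geq2$,
we may assume that each component of $Z$ maps onto $\pi_1K$.
\end{prop}
\begin{proof}
We use induction on $m$, for all $K$ at once. By compactness we may
assume that $K$ is finite and connected. For $m=1$ we have
$\Omega_2(K)=H_2(K)\oplus\ZZ x$, and every class is a union of oriented
surfaces, since $[\Sigma]=-x$.

Let $m\geq2$. The evaluation $\Sigma^\infty Y_+\lra MTSO(2)\wedge K_+$,
followed by the complex orientation of $MTSO(2)$, defines a
homomorphism
\[
\Phi:\Omega_{2m-2}(Y)\lra\Omega_{2m}(K).
\]
Suppose that $B\lra\MM$ classifies a family of surfaces over a stably
complex manifold $B$, and let $Z\lra B$ be the associated bundle of
closed surfaces. By the Pontryagin--Thom construction
$\Phi(\alpha_*[B])=[Z]$, where the stable complex structure of $Z$ is
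the sum of those of the base and the fibre. Also, the evaluation map is
additive for the loop sum on $Y$. Hence translating a class
$z\in\Omega_{2m-2}(Y)$ by a point $w\in Y$ changes $\Phi(z)$ by the
product of the image of $z$ in $\Omega_{2m-2}$ with the class in
$\Omega_2(K)$ determined by $w$.

Now let $y\in\pi^s_{2m}(K_+)$. The inclusion of the bottom cell
$S^{-2}\lra MTSO(2)$ turns $y$ into a based map $S^{2m-2}\lra Y$. Give
the sphere its bounding framing, and let $z\in\pi^s_{2m-2}(Y_+)$ be the
resulting class. Then $\Phi(z)$ is the image of $y$, and $z$ has image
zero in $\Omega_{2m-2}$. Therefore $\Phi$ takes the same value on all
translates of $z$.

By Theorem~\ref{grw}, one of these translates comes from
$\pi^s_{2m-2}(\MM_+)$. By induction, applied to the space $\MM$, this
class is represented in $\Omega_{2m-2}(\MM)$ by a closed symplectic
manifold $B$. Translate once more, by a surface of genus at least two
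which maps onto $\pi_1K$. The associated bundle $Z\lra B$ is then
symplectic, represents the image of $y$, and has the required
surjectivity.
\end{proof}

\begin{remark}
Since $\pi^s_*(K_+)\otimes\QQ=H_*(K;\QQ)$, the proposition reproves the
theorem of Fine and Panov, with an iterated surface bundle as the
dominating manifold.
\end{remark}

\subsection{Euler classes}

For a complex vector bundle $E$ over a closed stably complex manifold
$Z$, let $e(E)$ be its Euler class in complex cobordism. Thus
$e(E)\cap[Z]$ is the class of the zero set of a transverse section.

\begin{prop}\label{euler}
Let $n\geq2$ and $y\in\Omega_{2n}(K)$. For some $r$ there are a closed
symplectic manifold $f:Z\lra K$ of dimension $2n+2r$, each component of
which maps onto $\pi$, and a complex vector bundle $E\lra Z$ of rank
$r$, such that
\[
y=f_*(e(E)\cap[Z]).
\]
\end{prop}
\begin{proof}
For large $r$ the class $y$ comes from
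$\pi^s_{2n+2r}(MU(r)\wedge K_+)$. By Snaith's stable
splitting~\cite{Sn,MP}, the zero section
\[
BU(r)_+\lra MU(r)\simeq BU(r)/BU(r-1)
\]
has a stable right inverse. Hence $y$ comes from
$\pi^s_{2n+2r}((BU(r)\times K)_+)$. Geometrically, this says that $y$
is the Euler class of a rank $r$ bundle over a framed manifold over
$K$. The Euler class depends only on the class of this manifold in
$\Omega_{2n+2r}(BU(r)\times K)$. Replace $BU(r)$ by a Grassmannian of
large dimension and apply Proposition~\ref{framed}.
\end{proof}

\section{Flagged manifolds}\label{flags}

Fix generators $\gamma_1,\dots,\gamma_q$ of $\pi$, with $q\geq1$.

\subsection{Rich surfaces and flags}

To add a \emph{trivial handle} to a surface over $K$ is to make the map
constant on a small disc and take a connected sum there with a torus
mapping to a point.

\begin{defn}\label{rich}
A closed connected surface $C$ over $K$ is \emph{rich} if it is
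obtained by adding a trivial handle, called the \emph{spare handle}, to
a surface $C_0$ which contains, away from this handle, simple closed
curves $r_1,\dots,r_p,b,g_1,\dots,g_q$ with the following properties.
\begin{enumerate}
\item The $r_j$ are nonseparating, and they normally generate the
kernel of $\pi_1C_0\lra\pi$.
\item The curve $b$ is null-homotopic in $K$ and meets each $g_i$
transversely in one point. For some path in $K$ from $b$ to the base
point, each $g_i$, based along $b$, represents $\gamma_i$.
\end{enumerate}
No other disjointness is required.
\end{defn}

\begin{lemma}\label{makerich}
If $\pi_1C\lra\pi$ is onto, then $C$ becomes rich after the addition of
any sufficiently large number of trivial handles.
\end{lemma}
\begin{proof}
Add one handle and let $b$ be its meridian. Choose immersed loops $g_i$
which run once over this handle and represent the $\gamma_i$. Since
$\pi$ is finitely presented, finitely many immersed loops $r_j$
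normally generate the kernel of the map to $\pi$. Lead each $r_j$ once
over a new handle of its own, making it homologically nontrivial.
Remove each self-crossing of a $g_i$ or an $r_j$ with a new handle
carrying one strand over the other. None of this changes the classes of
the curves in $\pi$. Add any further handles, set one of them aside as
the spare handle, and append to the list of the $r_j$ two standard
curves on every other new handle.
\end{proof}

\begin{defn}\label{flag}
Let $X$ be a closed connected symplectic $2n$-manifold over $K$. A
\emph{flag} in $X$ is a sequence of closed connected symplectic
manifolds $X=F_0,F_1,\dots,F_{n-1}=C$, with $\dim F_i=2n-2i$, together
with symplectic embeddings of products
\[
\Lambda_i\times F_i\subset F_{i-1},\qquad 1\leq i\leq n-1,
\]
where $\Lambda_1=N$ and each other $\Lambda_i$ is $N$ or $T^2$. We
require:
\begin{itemize}
\item[F1)] On each $\Lambda_i\times F_i$ the map to $K$ factors through
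$F_i$.
\item[F2)] The kernel of $\pi_1X\lra\pi$ is normally generated by the
loops in the $\Lambda_i$ and those loops in $C$ which are
null-homotopic in $K$.
\item[F3)] Either $C$ is rich, or $X\lra K$ is constant and $C$ has
positive genus.
\end{itemize}
We say that $X$ is \emph{flagged}, with \emph{core} $C$. It is
\emph{standard} if the map is constant and the core is $\Sigma$.
\end{defn}

\begin{example}[Products]\label{products}
The surface $\Sigma$ is standard. If $U$ is standard and $X$ is
flagged, then $U\times X$ is flagged, with the core of $X$. To see
this, multiply the flag of $U$ by $X$, pass from $\Sigma\times X$ to
$N\times X$, and continue with the flag of $X$.
\end{example}

\begin{example}[Blow-ups]\label{blowups}
Let $X$ be flagged, with constant map to $K$. A small symplectic
blow-up of $X$ along a submanifold disjoint from $N\times F_1$ has the
same flag. In particular, if $F$ is a standard projective manifold and
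$B\subset F$ is a smooth divisor, the blow-up $X(F,B)$ of
$\Sigma\times F$ along $\{p\}\times B$, for $p\notin N$, is standard.
Take $F=\Sigma^{k-1}$ and $B$ ample. By Proposition~\ref{snumber}, this
gives a standard manifold with $s_k<0$ for each $k\geq2$. Hence
standard manifolds span $\Omega_*\otimes\QQ$ in positive degrees.
\end{example}

\subsection{Flags in zero sets}

Let $(W,\omega)$ be a closed connected symplectic manifold with a
compatible almost complex structure and metric $g$, and let $\LL$ be a
Hermitian line bundle of curvature $-i\omega$. Fix a Hermitian bundle
$V$ with connection, and measure sections $s_k$ of $V\otimes\LL^k$
using the metric $kg$. The sequence $s_k$ is \emph{asymptotically
holomorphic} if it is bounded in $C^2$ and $\overline\partial s_k$ is
$O(k^{-1/2})$ in $C^1$. It is \emph{$\eta$-transverse} if $\nabla s_k$
has a right inverse of norm less than $\eta^{-1}$ wherever
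$|s_k|<\eta$.

\begin{theorem}[Donaldson~\cite{Don}, Auroux~\cite{Au}]\label{auroux}
Every asymptotically holomorphic sequence has an arbitrarily
$C^1$-small asymptotically holomorphic perturbation which is
$\eta$-transverse for some $\eta>0$ and all large $k$. For large $k$,
the zero set $X$ of such a section is symplectic. If $\dim X=2d$, then
$\pi_jX\lra\pi_jW$ is bijective for $j<d$ and surjective for $j=d$.
\end{theorem}

\begin{prop}\label{zeroset}
Let $n\geq2$ and $r\geq0$. Let $f:Z\lra K$ be a closed connected
symplectic manifold of dimension $2n+2r$ which maps onto $\pi$, with
prequantum line bundle $L$, and let $E\lra Z$ have rank $r$. On
$W=Z\times(\CP^1)^n$, let $\OO_i$ be the hyperplane bundle of the
$i$-th sphere, and set
\[
\LL=L\otimes\OO_1\otimes\cdots\otimes\OO_n,\qquad
E_k=(E\oplus\OO_1\oplus\cdots\oplus\OO_n)\otimes\LL^k.
\]
For all large $k$ there is a flagged $2n$-manifold $X$ with rich core
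such that
\[
[X]\equiv f_*(e(E_k)\cap[W])\pmod{x\,\Omega_{2n-2}(K)}.
\]
\end{prop}
\begin{proof}
For $I\subset\{1,\dots,n\}$, let $W_I\subset W$ be the slice on which
the sphere coordinates $z_i$, $i\in I$, vanish. An asymptotically
holomorphic section on $W_I$ extends to one on $W$, with comparable
bounds: multiply its components by the holomorphic sections of
$\OO_i^k$ or $\OO_i^{k+1}$ which peak at $z_i=0$. We may therefore
apply Theorem~\ref{auroux} on each $W_I$ in turn, using perturbations
so small that the earlier transversality survives. We obtain sections
$s=s_k$ which are $\eta$-transverse on every $W_I$. Fix a large $k$.
Let $X_I$ be the zero set of $s$ in $W_I$, a symplectic manifold of
dimension $2n-2|I|$. It is connected for $|I|<n$ and nonempty for
$|I|=n$. Moreover, $\pi_1X_\emptyset=\pi_1Z$, and the surface
$C'=X_{\{1,\dots,n-1\}}$ maps onto this group.

We now replace the spheres by surfaces of higher genus. Let $\Sigma_i$
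be a closed surface of genus $h_i$, with $h_i=2$ for $i<n$, and let
$N_i\subset\Sigma_i$ be the complement of an open disc. Choose smooth
maps $p_i:\Sigma_i\lra\CP^1$ which send $N_i$ to $0$ and map its
complement diffeomorphically onto $\CP^1-\{0\}$, preserving
orientation. Let
\[
P:W'=Z\times\Sigma_1\times\cdots\times\Sigma_n\lra W
\]
be the product map, and let $X$ be the zero set of $P^*s$.

To see that $X$ is symplectic, choose a disc $\Delta$ about $0$ so
small that $s$ is $\eta/2$-transverse on all slices
$\{z_i=c_i,\ i\in I\}$ with $c_i\in\Delta$. Choose a closed
neighbourhood $N_i'$ of $N_i$ inside the interior of
$p_i^{-1}(\Delta)$, and a complex structure on $\Sigma_i$ for which
$p_i$ is holomorphic outside $N_i'$. Then choose a conformal metric on
$\Sigma_i$ for which $p_i$ is an isometry outside $p_i^{-1}(\Delta)$,
with $|dp_i|\leq1$ everywhere and $|dp_i|\leq k^{-1/2}$ on $N_i'$. Here
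$Z$ and $\CP^1$ carry their metrics rescaled by $k$. Give $W'$ the
product structure.

The antilinear part of $\nabla P^*s$ is $O(k^{-1/2})$, with a constant
independent of these choices. At a point of $X$, let $I$ be the set of
indices whose coordinate lies in $p_i^{-1}(\Delta)$. The restriction of
$\nabla P^*s$ to the directions of $Z$ and of the $\Sigma_j$ with
$j\notin I$ already has a right inverse of norm at most $2/\eta$. Hence
$X$ is a symplectic submanifold with complex normal bundle $P^*E_k$.
The same argument applies to the submanifold $F_j\subset X$ obtained by
fixing a point of $N_i$ for each $i\leq j$. Since $(p_i)_*[\Sigma_i]$
and $[\CP^1]$ differ by a multiple of $x$ in $\Omega_2(\CP^1)$, the
class of $X$ is as stated.

The section $P^*s$ does not depend on the $i$-th coordinate when this
lies in $N_i$. So we have symplectic products
$N_i\times F_i\subset F_{i-1}$ satisfying F1). Topologically, $X$
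arises from $X_\emptyset$ by $n$ successive operations as in
Lemma~\ref{twosums}(1), with genus $h_i$, and similarly for the $F_j$.
Thus these manifolds are connected. The core $C=F_{n-1}$ is $C'$ with
$h_n$ trivial handles added at each point of $X_{\{1,\dots,n\}}$, so it
is rich for large $h_n$ by Lemma~\ref{makerich}. Finally, the quotient
of $\pi_1X$ by the loops of all the $N_i$ is $\pi_1X_\emptyset$, which
is generated by $\pi_1C'$. The loops of $N_n$ lie in $C$, and F2)
follows.
\end{proof}

\begin{theorem}\label{generate}
For every $n\geq1$, the classes of flagged manifolds generate the group
$\Omega_{2n}(K)$. Furthermore, every element of $H_{2n}(K;\QQ)$ has a
positive multiple which is represented by a union of flagged manifolds.
\end{theorem}
\begin{proof}
For $n=1$, every class in $H_2(K)$ is represented by a connected
surface mapping onto $\pi$, hence by a rich surface. Since
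$[\Sigma]=-x$, both statements follow.

Let $n\geq2$, and let $G$ be the subgroup generated by flagged
manifolds. By induction and Example~\ref{products}, $G$ contains
$x\,\Omega_{2n-2}(K)$. Given $y\in\Omega_{2n}(K)$, take $Z$ and $E$
from Proposition~\ref{euler}, and perturb and scale the symplectic form
so that it has a prequantum line bundle. Define
\[
\varphi(k)=f_*(e(E_k)\cap[W]),\qquad k\in\ZZ.
\]
Proposition~\ref{zeroset}, applied to each component of $Z$, gives
$\varphi(k)\in G$ for all large $k$. On the other hand
$\varphi(0)=y$, because the Euler class of
$\OO_1\oplus\cdots\oplus\OO_n$ is dual to a point of $(\CP^1)^n$.

By the splitting principle and the formal group law, $e(E_k)$ is a
finite sum of monomials in the Chern classes of $E$, $\OO_i$ and $\LL$,
with coefficients in $\Omega_*$ depending on $k$. These coefficients
are polynomial functions of $k$, since the formal group law has a
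logarithm over $\Omega_*\otimes\QQ$. As $\Omega_*$ is torsion free,
their finite differences of high order vanish, and so do those of
$\varphi$. Therefore $\varphi(0)$ is an integral combination of values
of $\varphi$ at large integers, and $y\in G$.

For the second statement, a positive multiple of any rational homology
class is framed, so it is represented by a manifold $Z$ as in
Proposition~\ref{framed}. Apply Proposition~\ref{zeroset} with $r=0$,
using the same $k$ for all components. Put $t_i=c_1(\OO_i)$. The image
in $H_{2n}(K)$ of the resulting manifold is that of $Z$ multiplied by
\[
\int_{(\CP^1)^n}\prod_{i=1}^n\big(t_i+k(t_1+\cdots+t_n)\big),
\]
which is positive.
\end{proof}

\section{Inverses}\label{inverses}

To pass from the group generated by flagged manifolds to their disjoint
unions, we must show that their classes satisfy no linear inequality.
We begin with the case of a point.

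\begin{prop}\label{point}
Let $n\geq3$. A homomorphism $\lambda:\Omega_{2n}\lra\RR$ which is
nonnegative on all flagged manifolds with constant map is zero.
\end{prop}
\begin{proof}
Suppose first that $n=3$, and use the coordinates
$(c_1^3,c_1c_2,c_3)$ on $\Omega_6\otimes\QQ$. Blowing up a point of a
threefold changes them by $(-8,0,2)$. Blowing up a curve of genus $g$
whose normal bundle has degree $v$ changes them by
$(6g-6-2v,\,0,\,2-2g)$.

Let $F$ be $\Sigma\times\Sigma$ blown up at a point, as in
Example~\ref{blowups}. It contains curves with $(g,v)=(0,-1)$ and
$(2,0)$. In $(\Sigma-N)\times F\subset\Sigma\times F$ we may blow up
arbitrarily many points, or arbitrarily many parallel copies of either
curve. Hence $\lambda$ is nonnegative on each of
\[
(-8,0,2),\qquad(-4,0,2),\qquad(6,0,-2).
\]
The first two vectors and twice the third have sum zero, so $\lambda$
vanishes on all three. It is therefore a multiple of the Todd genus
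$c_1c_2/24$.

The manifold $\Sigma^3$ has Todd genus $-1$. For the opposite sign,
take the Kummer threefold, which is the blow-up of $(T^2)^3/\pm1$ at
its $64$ singular points. Give it a K\"ahler form which is flat away
from the exceptional divisors. It is simply connected, and its Todd
genus is $4$, since $h^{2,0}=3$ and $h^{1,0}=h^{3,0}=0$. It contains a
flat hypersurface $T^2\times T^2$. Applying Lemma~\ref{twosums}(1)
gives a manifold in the same bordism class, flagged with
$\Lambda_2=T^2$ and core $T^2$. Hence $\lambda=0$.

Now let $n\geq4$. If $3\leq k<n$ and $U$ is a standard manifold of
dimension $2n-2k$, then $y\mapsto\lambda([U]y)$ vanishes on
$\Omega_{2k}$, by Example~\ref{products} and induction. Standard
manifolds span rationally, so $\lambda$ vanishes on
$\Omega_{2k}\cdot\Omega_{2n-2k}$ for these $k$. For $n\geq5$ such
products span all the decomposable classes, and $\lambda$ is a multiple
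of $s_n$.

For $n=4$, the only other decomposable monomial is the square of a
generator of dimension four. Hence $\lambda=As_4+B\sigma$, where
$\sigma$ is the signature. The standard $4$-manifold $F$ above has
signature $-1$. Baykur and Hamada~\cite{BH} have constructed symplectic
Lefschetz fibrations over the sphere with positive signature. The fibre
of such a fibration has positive genus and maps onto the fundamental
group. Lemma~\ref{twosums}(1) therefore yields a flagged $4$-manifold
$F'$ with positive signature. The flagged manifolds $F\times F$ and
$F\times F'$ have $s_4=0$ and signatures of opposite signs, so $B=0$.

It remains to realize both signs of $s_n$. Example~\ref{blowups} gives
$s_n<0$. By Proposition~\ref{snumber}, we obtain $s_n>0$ from any
standard projective manifold of complex dimension $m=n-1$ containing a
smooth divisor with negative top self-intersection. If $m$ is even, use
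the exceptional divisor of $\Sigma^m$ blown up at a point. If $m$ is
odd, take such a pair $(F,B)$ in dimension $m-1$, and use the proper
transform of $\{p\}\times F$ in $X(F,B)$. Its top self-intersection is
$-1$, again by Proposition~\ref{snumber}.
\end{proof}

\begin{theorem}\label{monoid}
For $n\geq3$, every class in $\Omega_{2n}(K)$ is represented by a
disjoint union of flagged manifolds, at least one of which has rich
core.
\end{theorem}
\begin{proof}
Let $\lambda:\Omega_{2n}(K)\lra\RR$ be a homomorphism which is
nonnegative on flagged manifolds. We show, by induction on $j$, that
$\lambda$ vanishes on $\Omega_{2n-2j}\cdot\Omega_{2j}(K)$. The case
$j=0$ is Proposition~\ref{point}.

Let $j\geq1$, and let $U$ be a standard manifold of dimension $2n-2j$,
or a point if $j=n$. By the inductive hypothesis, the value
$\lambda([U]y)$, for $y\in\Omega_{2j}(K)$, depends only on the image of
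$y$ in $H_{2j}(K;\QQ)$. It is nonnegative when $y$ is a union of
flagged manifolds. By the second part of Theorem~\ref{generate}, it is
then nonnegative for all $y$, and so it vanishes. Since the classes
$[U]$ span rationally, this completes the induction. Taking $j=n$, we
obtain $\lambda=0$.

It follows that the convex cone generated by flagged manifolds is all
of $\Omega_{2n}(K)\otimes\RR$. If $y$ is the class of a flagged
manifold, then $-y$ is a nonnegative real combination of such classes,
and hence also a nonnegative rational combination. Clearing
denominators and torsion, we find $m\geq1$ such that $-my$ is
represented by a union of flagged manifolds. So is $-y=-my+(m-1)y$.
Theorem~\ref{generate} now shows that every class is represented by
such a union. To ensure that a rich core occurs, add any manifold with
rich core, together with a representative of its negative.
\end{proof}

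\section{Connectedness and the fundamental group}\label{connect}

Let $S$ be the surface over $K$ formed as the connected sum of $q+1$
tori. The first torus maps to the base point, and the others map,
through projection to a circle, to loops representing
$\gamma_1,\dots,\gamma_q$. Note that $\pi_1S\lra\pi$ is onto. Reversing
the circle which is collapsed in any one torus does not affect the map,
so $S$ does not depend, as a surface over $K$, on any choice of
orientations.

Call a flat hypersurface \emph{clean} if its meridian is null-homotopic
in its complement. Removing it then leaves the fundamental group
unchanged.

\begin{prop}\label{prepare}
Let $X$ be a flagged manifold of dimension $2n\geq6$. For all
sufficiently small $\eps>0$, and then all sufficiently small
$\delta>0$, there is a closed connected symplectic manifold $X'$ over
$K$, with $[X']=[X]$, such that:
\begin{enumerate}
\item If the core is rich, then $\pi_1X'\lra\pi$ is an isomorphism.
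Otherwise $X'$ is simply connected.
\item $X'$ contains a clean flat hypersurface $T_\eps^{2n-2}$ on which
the map to $K$ is constant.
\item If the core is rich, $X'$ also contains a clean flat hypersurface
$T_\eps^{2n-4}\times S$, disjoint from the first, on which the map
factors through $S$. The area of $S$ is $\eps-2q\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
The proof has two parts. We first convert the factors $\Lambda_i$ of
the flag into tori, and then kill the unwanted loops.

{\bf Part I:} For $i=1,\dots,n-1$ we construct a connected manifold
$X_i$, with $[X_i]=[X]$, containing finitely many disjoint symplectic
products
\begin{equation}\label{regions}
T_\eps^{2i-2}\times N\times F_i,
\end{equation}
on which the map to $K$ factors through $F_i$. The kernel of
$\pi_1X_i\lra\pi$ will be normally generated by the following loops in
these regions: those in $T^{2i-2}_\eps$, those in $N$, those in the
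$\Lambda_j$ with $j>i$, and those in $C$ which are null-homotopic in
$K$. We begin with $X_1=X$.

Given $X_i$, with $i\leq n-2$, each region~\eqref{regions} contains
\[
T_\eps^{2i-2}\times(N\times\Lambda_{i+1})\times F_{i+1}.
\]
Use Lemma~\ref{perturb} to make the tori~\eqref{tori} in
$N\times\Lambda_{i+1}$ symplectic, each of area $\eps$. They determine
disjoint flat hypersurfaces $T_\eps^{2i}\times F_{i+1}$. Apply
Lemma~\ref{twosums}(1) to each of these, giving the new copies of $N$ a
fixed area, so that the range of admissible $\eps$ at the next step
does not depend on $\eps$. Call the result $X_{i+1}$. It contains the
required regions. The hypersurfaces are null-bordant over $K$ because
of their torus factor, so $[X_{i+1}]=[X_i]$. Modulo the loops in the
new copies of $N$, the fundamental group is that of $X_i$, and there
the loops of the old $N\times\Lambda_{i+1}$ are normally generated by
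those of the tori~\eqref{tori}. This proves the claim about the kernel.

{\bf Part II:} We now have regions $T_\eps^{2n-4}\times N\times C$.
Since $n\geq3$, the torus factor has positive dimension. We modify
every region in the same way.

Suppose first that $C$ is rich, and use the notation of
Definition~\ref{rich}. Consider the following Lagrangian tori in
$N\times C$:
\begin{itemize}
\item the four tori~\eqref{tori}, with $\Lambda$ the spare handle of
$C$, one of which we call $T_0$;
\item the tori $\alpha_1\times r_j$, using a different parallel copy of
$\alpha_1$ for each $j$;
\item the tori $\alpha_2\times g_i$, using a different parallel copy of
$\alpha_2$ for each $i$, and the torus $\beta_2\times b$.
\end{itemize}
They are disjoint, except that $\beta_2\times b$ meets each
$\alpha_2\times g_i$ transversely in one point. Lagrangian
surgery~\cite{Pol} at these $q$ points turns the last family into an
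orientable Lagrangian surface of genus $q+1$, which therefore has
self-intersection $2q$. By Definition~\ref{rich}(2), it is isomorphic
to $S$ as a surface over $K$, up to homotopy of the map.

All these surfaces have nonzero classes in $H_1(N)\otimes H_1(C)$, and
the three families lie in complementary summands. By
Lemma~\ref{perturb} we can make them all symplectic, with $T_0$ and $S$
of area $\eps$. Blow up $2q$ points of $S$, each with size $\delta$.
Its proper transform has square zero and area $\eps-2q\delta$, and it
meets an exceptional sphere once. Multiplying by $T_\eps^{2n-4}$, we
obtain the clean hypersurface in~(3). The blow-ups do not change the
fundamental group. They change the bordism class by a multiple of
$[T^{2n-4}]$, which is zero.

The tori of the first two families are null-homotopic in $K$. Apply
Lemma~\ref{twosums}(2) to the product of each with $T_\eps^{2n-4}$,
taking the torus itself as the elliptic fibre. This kills the loops in
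$N$, the loops in the spare handle, and the $r_j$. In particular it
kills every loop in $C$ which is null-homotopic in $K$. Next take $n-2$
parallel copies of $T_\eps^{2n-4}\times T_0$. Apply
Lemma~\ref{twosums}(2) to them, taking as the elliptic fibre each
factor of $T_\eps^{2n-4}$ in turn. This kills the loops in
$T^{2n-4}_\eps$. One further parallel copy is the clean hypersurface
in~(2).

Let $X'$ be the result. None of these sums changes the bordism class.
By Part I we have killed the whole kernel of the map to $\pi$. This map
is still onto, since $\pi_1S\lra\pi$ is.

If $C$ is not rich, the map to $K$ is constant. In this case proceed in
the same way, using only the tori~\eqref{tori} with $\Lambda=C$. This
kills every loop.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Represent the class as in Theorem~\ref{monoid}, and apply
Proposition~\ref{prepare} to each component, with common values of
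$\eps$ and $\delta$.

Take two components with rich core and form their sum along
$T_\eps^{2n-4}\times S$. This hypersurface is null-bordant over $K$, so
the total class is unchanged, by~\eqref{sumclass}. The complement of
the hypersurface in either component has fundamental group $\pi$. Their
common boundary maps onto $\pi$, compatibly with the maps to $K$. By
van Kampen's theorem, the sum also has fundamental group $\pi$. A
parallel copy of the hypersurface is clean in the sum, because its
meridian bounds a disc on the other side of the neck. We may therefore
repeat the operation until only one component with fundamental group
identified with $\pi$ remains from those with rich core.

Attach each of the other components to this one along a parallel copy
of $T_\eps^{2n-2}$. Again the class is unchanged. The complement of the
torus in the attached component is simply connected, and the loops in
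the neck are already trivial in $\pi$. Hence the fundamental group is
unchanged as well.
\end{proof}

\begin{remark}
The hypothesis $n\geq3$ cannot be dropped. A simply connected
symplectic $4$-manifold has $c_2\geq3$, so the theorem fails for $n=2$
even when $K$ is a point.
\end{remark}

\section{Consequences for generalized complex geometry}\label{gc}

A symplectic structure is a generalized complex structure of type zero.
Conversely, every generalized complex manifold carries almost complex
structures, and is oriented by either of them~\cite{Gu}. The Main
Theorem closes the gap between these two facts, as far as bordism and
the fundamental group can see it.

\begin{corollary}\label{dominate}
Let $M$ be a closed connected almost complex, or stably complex,
manifold of dimension $2n\geq6$. There are a closed connected
symplectic manifold $X$ and a map $f:X\lra M$ of degree one, inducing
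an isomorphism on $\pi_1$, such that
\[
\langle c_I(X)\cup f^*\xi,[X]\rangle=\langle c_I(M)\cup\xi,[M]\rangle
\]
for every monomial $c_I$ in the Chern classes and every
$\xi\in H^*(M)$.
\end{corollary}
\begin{proof}
Apply the Main Theorem to the class of the identity map of $M$. The
degree and the displayed numbers are invariants of classes in
$\Omega_{2n}(M)$.
\end{proof}

\begin{corollary}\label{noobs}
Let $n\geq3$ and let $\pi$ be a finitely presented group. Every class
in $\Omega_{2n}(B\pi)$ is represented by a closed symplectic manifold
with fundamental group $\pi$. Consequently, consider any condition on
closed connected almost complex $2n$-manifolds which depends only on
the fundamental group $\pi$ and the class in $\Omega_{2n}(B\pi)$. If it
holds for all generalized complex manifolds, then it holds for all
almost complex manifolds.
\end{corollary}
\begin{proof}
Every such class comes from a finite complex with fundamental group
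$\pi$.
\end{proof}

In particular, the Chern numbers of any stably complex manifold of
dimension $2n\geq6$ are those of a connected symplectic manifold with
any prescribed finitely presented fundamental group. We also obtain the
answer to Steenrod's realization problem for generalized complex
manifolds.

\begin{corollary}
Let $n\geq3$. A class in $H_{2n}(K;\ZZ)$ is the image of the
fundamental class of a closed generalized complex manifold if and only
if it lies in the image of $\Omega_{2n}(K)$. In that case the manifold
may be taken to be connected and symplectic.
\end{corollary}

\begin{example}[Hyperbolic manifolds]
Every closed hyperbolic manifold has a stably parallelizable finite
cover~\cite{Sul}. Let $M$ be such a cover, of dimension $2n\geq6$. By
Corollary~\ref{dominate}, it receives a map of degree one, inducing an
isomorphism on $\pi_1$, from a symplectic manifold whose Chern numbers
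all vanish. By contrast, every map from a closed K\"ahler manifold to
$M$ is zero on rational homology above degree two~\cite{CT}.
\end{example}

The same fundamental groups and fundamental classes are realized by
structures which change type.

\begin{corollary}
Let $M$ be as in Corollary~\ref{dominate}. There is a map $X\lra M$ of
degree one, inducing an isomorphism on $\pi_1$, where $X$ is a closed
connected twisted generalized complex manifold whose type jumps from
$0$ to $2$ along a torus of codimension two.
\end{corollary}
\begin{proof}
The symplectic manifold constructed above contains a region
$T^{2n-4}\times T^2\times D^2$ on which the map to $M$ is constant, and
whose complement has fundamental group $\pi_1M$. Perform the surgery of
Cavalcanti and Gualtieri~\cite{CG} on the factor $T^2\times D^2$. It
reglues this factor, and gives it a twisted generalized complex
structure which has type $2$ along the central torus and matches the
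symplectic structure near the boundary, up to a $B$-field. Take the
product with the symplectic torus $T^{2n-4}$. The map to $M$ extends by
a constant, and its degree and its effect on $\pi_1$ are unchanged.
\end{proof}

Any obstruction to generalized complex structures on almost complex
manifolds of dimension at least six must therefore use finer
information, such as the higher homotopy groups or the smooth
structure. Our results do not exclude such an obstruction, and they do
not allow the class of the twisting $3$-form to be prescribed.

\section{Appendix}

\begin{prop}\label{snumber}
Let $F$ be a projective manifold of complex dimension $n-1\geq1$, and
let $B\subset F$ be a smooth divisor with top self-intersection
$v=B^{n-1}$. Let $X$ be the blow-up of $\Sigma\times F$ along
$\{p\}\times B$. Then
\[
s_n(X)=-\big(n+(-1)^n\big)v,
\]
and the proper transform of $\{p\}\times F$ has top self-intersection
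$(-1)^{n+1}v$.
\end{prop}
\begin{proof}
Let $a,b\in H^2(X)$ be the pullbacks of the classes of $\Sigma\times B$
and $\{p\}\times F$, and let $e$ be the class of the exceptional
divisor. The centre is the transverse intersection of these two
divisors, so by~\cite[Section 15.4]{Fulton},
\[
c(X)=c(\Sigma\times F)\,\frac{(1+e)(1+a-e)(1+b-e)}{(1+a)(1+b)}.
\]
The proper transforms of the two divisors are disjoint, which gives
$(a-e)(b-e)=0$. We also have $b^2=be=0$. Hence $e^j=a^{j-1}(e-b)$ for
$j\geq2$. Since $a^{n-1}e=0$ and $a^{n-1}b=v$, we obtain
$a^{n-j}e^j=-v$ for $2\leq j\leq n$. Therefore
\[
e^n=-v,\qquad
(a-e)^n-a^n=-(n-1)v,\qquad
(b-e)^n=(-1)^{n+1}v.
\]
The last number is the top self-intersection of the proper transform.
Since $s_n(\Sigma\times F)=0$, the sum of the three numbers is
$s_n(X)$, as required.
\end{proof}

\end{document}
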